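\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Groups with orthonormal bases of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an exponential solvable Lie group that is not nilpotent. F\"uhr and
Oussa proved that $L^{2}(G)$ has a frame consisting of left translates of a
single function. We give a short proof that uses only Fourier analysis on the
line and elementary Lie theory. The generator is given by a formula, and its
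translates form an orthonormal basis. The proof applies to every Lie group
whose Lie algebra is not of type R. It also disproves the conjecture that only
discrete groups have Riesz bases of translates.
\end{abstract}
\maketitle

\section{Introduction}

All groups in this note are locally compact and second countable. The space
$L^{2}(G)$ is formed with a left Haar measure, and
$\lambda_{G}(x)f(y)=f(x^{-1}y)$ is the left regular representation. Vectors
$(\eta_{i})$ in a Hilbert space form a \textbf{frame} if
$\sum_{i}|\langle f,\eta_{i}\rangle|^{2}$ lies between two fixed positive
multiples of $\|f\|^{2}$ for every vector $f$. In particular, an orthonormal
basis is a frame. The following terminology is due to F\"uhr and Oussa
\cite{FO}.

\begin{definition}
$G$ is an \textbf{FT group} if $L^{2}(G)$ has a frame of the form
$(\lambda_{G}(x)\varphi)_{x\in\Gamma}$, where $\varphi\in L^{2}(G)$ and
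$\Gamma\subset G$ is countable.
\end{definition}

Discrete groups are FT, whereas $\R^{d}$ is not \cite[Theorem 1.2]{CDH}. The
main result of F\"uhr and Oussa \cite[Theorem 4.1]{FO} establishes the FT
property for all non-nilpotent exponential solvable Lie groups. We know of two
earlier routes to it.

\begin{remark}\label{known}
(a) The proof in \cite{FO} passes to a closed subgroup $H$ isomorphic to the
$ax+b$ group or to a Gr\'elaud group. A theorem of F\"uhr \cite{Fu}, based on
non-unimodular Plancherel theory \cite{DM}, gives a continuous frame of
translates for $L^{2}(H)$. This frame is sampled by the theorem of Freeman and
Speegle \cite{FS}, which rests on the solution of the Kadison--Singer problem
\cite{MSS}. A multiplicity argument then carries the result from $H$ to $G$.
The recent work \cite{BV} follows the same route.

(b) Oussa \cite{Ou} constructs orbit frames with bounds
$(1\pm\varepsilon)^{2}$, assuming only that certain sequences of
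representation operators tend weakly to zero. His main theorems concern
irreducible representations, but his abstract ``storage theorem'' can also be
applied to $\lambda_{G}$. This method is more flexible than ours, and it too
avoids \cite{FS}. It chooses rapidly decreasing weights and group elements
recursively, controls the errors caused by earlier and later stages, and
concludes with a perturbation argument.
\end{remark}

Both routes obtain the shifts through a selection procedure, which raises the
following question.

\begin{question}
Can the generator and the shifts simply be written down?
\end{question}

They can, and no estimate is needed to verify the result. We find $a\in G$, a
nonzero element $Y$ of the Lie algebra, and $r>1$ such that
\begin{equation}\label{relation}
a\exp(tY)a^{-1}=\exp(rtY)\qquad(t\in\R).
\end{equation}
This is the relation between the dilation and the translations of wavelet
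theory, and a vector-valued Shannon wavelet gives an orthonormal basis.

From analysis we use only Plancherel's theorem on $\R$, the injectivity of the
Fourier transform on $L^{1}(\R)$, and the Fourier basis of
$L^{2}([-\frac12,\frac12])$. For basic Lie theory we refer to \cite{HN}. None
of the results mentioned in Remark \ref{known} enters the proof.

\section{A sufficient criterion}

Let $\cK$ be a separable Hilbert space. On $\cH=L^{2}(\R;\cK)$ we consider the
\textbf{modulations}
\[
(M_{t}F)(\xi)=e^{2\pi it\xi}F(\xi)\qquad(t\in\R).
\]
For a Borel set $E\subset\R$, we regard $L^{2}(E;\cK)$ as the subspace of
functions that vanish almost everywhere outside $E$.

\begin{theorem}\label{criterion}
Assume that $\cK$ is infinite-dimensional, with orthonormal basis
$(e_{n})_{n\geq0}$. Let $r>1$, and let $D$ be a unitary operator on $\cH$ with
$DM_{t}D^{-1}=M_{rt}$ for all $t\in\R$. Put
$W=\{\xi\in\R:\frac{1}{2r}<|\xi|\leq\frac12\}$ and
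\begin{equation}\label{generator}
\eta=\sum_{n\geq0}r^{-n/2}D^{n}(\mathbf{1}_{W}\,e_{n}).
\end{equation}
Then $(D^{j}M_{k}\eta)_{j,k\in\Z}$ is an orthonormal basis of $\cH$.
\end{theorem}

\begin{proof}
We first determine how $D$ moves supports. For $F\in\cH$ and $t\in\R$,
\begin{align*}
\int_{\R}e^{2\pi it\xi}\,\|(DF)(\xi)\|^{2}\,d\xi
&=\langle M_{t}DF,DF\rangle=\langle M_{t/r}F,F\rangle\\
&=\int_{\R}e^{2\pi it\xi}\,r\|F(r\xi)\|^{2}\,d\xi .
\end{align*}
The Fourier transform is injective on $L^{1}(\R)$, so
$\|(DF)(\xi)\|^{2}=r\|F(r\xi)\|^{2}$ almost everywhere. Thus $F$ vanishes
outside $E$ if and only if $DF$ vanishes outside $r^{-1}E$. Since $D$ is onto,
$DL^{2}(E;\cK)=L^{2}(r^{-1}E;\cK)$.

The sets $r^{-m}W$, $m\in\Z$, partition $\R\setminus\{0\}$, and $L^{2}(W;\cK)$
is the orthogonal sum of the spaces $\cH_{n}=\{g\,e_{n}:g\in L^{2}(W)\}$,
$n\geq0$. Hence we have the orthogonal decomposition
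\[
\cH=\bigoplus_{m\in\Z}D^{m}L^{2}(W;\cK)
=\bigoplus_{m\in\Z}\,\bigoplus_{n\geq0}D^{m}\cH_{n}.
\]
Grouping the summands along the diagonals $m-n=j$ gives
\begin{equation}\label{wandering}
\cH=\bigoplus_{j\in\Z}D^{j}V,\qquad\text{where }
V=\bigoplus_{n\geq0}D^{n}\cH_{n}.
\end{equation}

It remains to show that $(M_{k}\eta)_{k\in\Z}$ is an orthonormal basis of $V$.
Let $I=[-\frac12,\frac12]$, and define $J:L^{2}(I)\to V$ by
\[
Jf=\sum_{n\geq0}D^{n}(f_{n}\,e_{n}),\qquad
f_{n}(\xi)=r^{-n/2}f(r^{-n}\xi)\quad(\xi\in W).
\]
The sets $r^{-n}W$, $n\geq0$, partition $I\setminus\{0\}$, and
$f\mapsto f_{n}$ maps $L^{2}(r^{-n}W)$ unitarily onto $L^{2}(W)$. Therefore
$J$ is unitary. In particular, the series (\ref{generator}) converges, with sum
$J\mathbf{1}_{I}$. Write $\chi_{k}(\xi)=e^{2\pi ik\xi}$. From
$M_{k}D^{n}=D^{n}M_{k/r^{n}}$ we get
\[
M_{k}\eta=\sum_{n\geq0}r^{-n/2}D^{n}M_{k/r^{n}}(\mathbf{1}_{W}\,e_{n})
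=J\chi_{k}.
\]
Since $(\chi_{k})_{k\in\Z}$ is an orthonormal basis of $L^{2}(I)$, the proof is
complete.
\end{proof}

\begin{remark}
The ideas behind Theorem \ref{criterion} come from wavelet theory. Tiling the
frequency axis by dilates of one set is the principle of the Shannon wavelet
and of the wavelet sets of Dai and Larson \cite{DL}. The vector $\eta$ is a
version, with infinitely many components, of the super-wavelets of Han and
Larson \cite{HL}; for finite super-wavelets built from disjoint frequency sets
see also \cite{DiLi}. A related use of non-unimodularity, to fit infinitely
many components into one vector of finite norm, appears in \cite{Fu}.
\end{remark}

\section{Lie groups with orthonormal bases of translates}

From now on $G$ is a Lie group with Lie algebra $\g$. One calls $\g$ of
\textbf{type R} if the spectrum of $\ad X$ lies in $i\R$ for every $X\in\g$. A
connected, simply connected solvable Lie group is \textbf{exponential} if no
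$\ad X$ has an eigenvalue in $i\R\setminus\{0\}$; this is equivalent to
$\exp:\g\to G$ being a diffeomorphism. We also recall \textbf{Engel's theorem}
\cite[Theorem 5.2.8]{HN}: if every $\ad X$ is nilpotent, then so is $\g$.

\begin{theorem}\label{main}
Let $G$ be a non-nilpotent exponential solvable Lie group or, more generally,
a Lie group whose Lie algebra is not of type R. Then there exist $a\in G$,
$Y\in\g$ and $\varphi\in L^{2}(G)$ such that
\[
\bigl(\lambda_{G}(a^{j}\exp(kY))\varphi\bigr)_{j,k\in\Z}
\]
is an orthonormal basis of $L^{2}(G)$. In particular, $G$ is an FT group. The
shifts $a^{j}\exp(kY)$ lie in a closed subgroup of dimension one.
\end{theorem}

The last assertion sharpens the observation in \cite{FO} that a closed subgroup
of dimension at most three suffices. The theorem also refutes the conjecture,
stated at the end of \cite[Section 2]{FO}, that a group with a Riesz basis of
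translates must be discrete. Here is the smallest counterexample it provides.

\begin{remark}
Let $G=\R\rtimes\R^{+}$ be the $ax+b$ group, with product
$(b,c)(b',c')=(b+cb',cc')$ and left Haar measure $c^{-2}\,db\,dc$. Let
$(e_{n})_{n\geq0}$ be any orthonormal basis of $L^{2}(\R^{+},c^{-2}dc)$, and put
\[
\varphi(b,c)=\sum_{n\geq0}2^{-n/2}\,\psi(2^{-n}b)\,e_{n}(2^{-n}c),\qquad
\psi(b)=\frac{\sin(\pi b)-\sin(\pi b/2)}{\pi b}.
\]
After a Fourier transform in $b$, this is (\ref{generator}) with $r=2$ and with
$D$ corresponding to $\lambda_{G}(0,2)$. Thus the left translates of $\varphi$
by the points $(2^{j}k,2^{j})$, $j,k\in\Z$, form an orthonormal basis of
$L^{2}(G)$.
\end{remark}

Like F\"uhr and Oussa, we start from an eigenvalue off the imaginary axis and
restrict $\lambda_{G}$ to a small subgroup; they credit the idea of restricting
to Iverson. Since Theorem \ref{criterion} requires only one dilation, we may
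choose it so that its rotational part is a full turn. This removes the need to
treat $ax+b$ and Gr\'elaud subalgebras separately.

\begin{lemma}\label{eigen}
If $\g$ is not of type R, there exist $X,Y\in\g$ and $r>1$ such that $Y\neq0$
and $e^{\ad X}Y=rY$.
\end{lemma}

\begin{proof}
Choose $X\in\g$ and $0\neq Z\in\g_{\mathbb{C}}$ with
$[X,Z]=(\alpha+i\beta)Z$, where $\alpha,\beta\in\R$ and $\alpha\neq0$. After
multiplying $X$ by a nonzero real number, we may assume that $\alpha>0$ and
$\beta\in2\pi\Z$. Then $e^{\ad X}Z=rZ$ with $r=e^{\alpha}>1$. The real and
imaginary parts of $Z$ satisfy the same equation, and one of them is nonzero.
\end{proof}

\begin{lemma}\label{coordinates}
Let $X,Y,r$ be as in Lemma \ref{eigen}.
\begin{enumerate}
\item[(a)] There is a smooth function $\tau:G\to\R$ with
$\tau(\exp(tY)x)=\tau(x)+t$ for all $t\in\R$ and $x\in G$.
\item[(b)] There are a separable infinite-dimensional Hilbert space $\cK$ and a
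unitary operator $\Phi:L^{2}(G)\to L^{2}(\R;\cK)$ with
$\Phi\lambda_{G}(\exp(tY))\Phi^{-1}=M_{t}$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $N=\ad Y$. Since $e^{\ad X}$ is an automorphism of $\g$, we have
$e^{\ad X}Ne^{-\ad X}=rN$. The spectrum of $N$ is thus a finite set invariant
under multiplication by $r$, so $N$ is nilpotent. Moreover $[X,Y]\neq0$,
because $e^{\ad X}Y\neq Y$. Hence there is $p\geq1$ with $N^{p}\neq0$ and
$N^{p+1}=0$. Fix an inner product on the real vector space $\mathrm{End}(\g)$,
and set
\[
\tau(x)=\frac{\langle N^{p-1}\Ad(x),\,N^{p}\Ad(x)\rangle}{\|N^{p}\Ad(x)\|^{2}}.
\]
The denominator never vanishes, as $\Ad(x)$ is invertible. The required
identity follows from $\Ad(\exp(tY)x)=e^{tN}\Ad(x)$ together with
\[
N^{p}e^{tN}=N^{p},\qquad N^{p-1}e^{tN}=N^{p-1}+tN^{p}.
\]

(b) By (a), $\tau$ is a submersion onto $\R$. So $S=\tau^{-1}(0)$ is a nonempty
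submanifold of dimension $\dim G-1$, and this dimension is positive because
$[X,Y]\neq0$. The map
\[
\R\times S\to G,\qquad(y,s)\mapsto\exp(yY)s,
\]
is a diffeomorphism, with inverse $x\mapsto(\tau(x),\exp(-\tau(x)Y)x)$. In
these coordinates, left multiplication by $\exp(tY)$ is $(y,s)\mapsto(y+t,s)$.
The smooth positive density of the left Haar measure is therefore independent
of $y$. In other words, the Haar measure is $dy\,d\nu(s)$ for a measure $\nu$
on $S$ with smooth positive density.

The space $\cK=L^{2}(S,\nu)$ is separable, and it is infinite-dimensional since
$\dim S\geq1$. Fubini's theorem identifies $L^{2}(G)$ with $L^{2}(\R;\cK)$, and
$\lambda_{G}(\exp(tY))$ with $F\mapsto F(\,\cdot-t)$. Now let $\Phi$ be the
Fourier--Plancherel transform, normalized as
$(\Phi F)(\xi)=\int_{\R}F(y)e^{2\pi iy\xi}\,dy$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Suppose that $G$ is exponential and not nilpotent. By Engel's theorem some
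$\ad X$ has a nonzero eigenvalue, and this eigenvalue is not in $i\R$ because
$G$ is exponential. So in either case $\g$ is not of type R.

Take $X,Y,r$ from Lemma \ref{eigen} and $\tau,\Phi$ from Lemma
\ref{coordinates}, and put $a=\exp X$. Then $\Ad(a)Y=rY$, which gives
(\ref{relation}). Hence the unitary operator $D=\Phi\lambda_{G}(a)\Phi^{-1}$
satisfies $DM_{t}D^{-1}=M_{rt}$. Let $\varphi=\Phi^{-1}\eta$, with $\eta$ as in
(\ref{generator}). By Theorem \ref{criterion}, the vectors
\[
\lambda_{G}(a^{j}\exp(kY))\varphi=\Phi^{-1}D^{j}M_{k}\eta\qquad(j,k\in\Z)
\]
form an orthonormal basis of $L^{2}(G)$. In particular, the shifts are pairwise
distinct, and $G$ is an FT group.

For the last assertion, (\ref{relation}) shows that
$H=\{\exp(tY)a^{j}:t\in\R,\ j\in\Z\}$ is a subgroup containing the shifts.
Suppose that $x_{n}=\exp(t_{n}Y)a^{j_{n}}$ converges to $x\in G$. Then
$r^{j_{n}}Y=\Ad(x_{n})Y$ converges to $\Ad(x)Y\neq0$, so $j_{n}$ is eventually
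constant. Consequently $t_{n}=\tau(x_{n})-\tau(a^{j_{n}})$ converges, and
$x\in H$. Thus $H$ is closed. Being a countable union of cosets of
$\exp(\R Y)$, it has dimension one. \qed

\end{document}
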